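\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Bilinear Structure and Exact Solutions of
       the Discrete Painlev\'e I Equation
       with an Arbitrary Boundary Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Exact solutions of discrete Painlev\'e equations are usually found
on a lattice that terminates, where the $\tau$ function is a finite
determinant.
For the discrete Painlev\'e I (dPI) equation,
Ohta, Kajiwara and Satsuma obtained in this way a Casorati determinant
of Hermite-Weber functions, with boundary value zero \cite{OKS}.
The equation has positive solutions for every other boundary value too.
To our knowledge no formula for them has been given,
and their number is known only in part of the parameter range.
In this article we solve the same bilinear equations without terminating
the lattice, and prove that the new $\tau$ function gives
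\emph{all} positive solutions, for every boundary value.
We use it to decide when the positive solution is unique,
and to show that any prescribed number of positive solutions can occur.
We also prove the expected absence of real poles for the
Clarkson-McLeod solutions of the Painlev\'e IV equation.

\bigskip
The equation we consider is
\begin{equation}\label{dP}
x_k(x_{k+1}+x_k+x_{k-1}-a)=\gamma_k\quad(k\ge1),\qquad
\gamma_{2N}=N,\quad\gamma_{2N+1}=N+c,
\end{equation}
where $a$ is real and $c>0$.
The constant $b>0$ of \cite{OKS} has been scaled to $1$,
and $c=1/2$ gives the dPI equation of the quartic matrix model.
We call a solution \emph{positive} if $x_k>0$ for all $k\ge1$.
The boundary value $x_0$ may be any real number,
and $M(a,s)$ denotes the number of positive solutions with $x_0=s$.

It is known that $M(a,0)=1$ \cite{BN,CJ};
this solution is the one given by the matrix model.
Nonzero boundary values were first treated by Lew and Quarles \cite{LQ}.
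Alsulami, Nevai, Szabados and Van Assche \cite{ANSV} proved,
for a larger class of equations, that $M\ge1$ always
and that $M=1$ if $a\le0$ and $s\ge a$.
They asked for examples with exactly $Q$ positive solutions,
where $Q>1$ is prescribed.
More recently, solutions without termination have been studied
by dynamical, asymptotic and numerical methods \cite{ELT,AS}.

\bigskip
Following \cite{OKS}, we regard (\ref{dP}) as the case $n=0$,
$x_{2N}=u_N^0$, $x_{2N+1}=v_N^0$ of the extended system
\begin{equation}\label{ext}
v_N^n+u_N^n+v_{N-1}^n=a+\frac{N}{u_N^n},\qquad
u_{N+1}^n+v_N^n+u_N^n=a+\frac{n+N+c}{v_N^n},
\end{equation}
and we put
\begin{equation}\label{uv}
u_N^n=\frac{\tau_{N+1}^n\tau_{N-1}^{n+1}}{\tau_N^{n+1}\tau_N^n},\qquad
v_N^n=\frac{\tau_{N+1}^{n+1}\tau_N^n}{\tau_{N+1}^n\tau_N^{n+1}}.
\end{equation}
The bilinear equations of \cite{OKS} are
\begin{gather}
\tau_{N+1}^{n-1}\tau_{N-1}^{n+1}
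 =\tau_N^{n-1}\tau_N^{n+1}-\tau_N^n\tau_N^n,\label{b1}\\
\tau_{N+1}^n\tau_{N-1}^n
 =(n+N+c-1)\tau_N^n\tau_N^n-(n+c-1)\tau_N^{n+1}\tau_N^{n-1},\label{b2}\\
\tau_{N+1}^{n+1}\tau_N^{n-1}-\tau_{N+2}^{n-1}\tau_{N-1}^{n+1}
 =a\tau_{N+1}^n\tau_N^n+(n+c-1)\tau_{N+1}^{n-1}\tau_N^{n+1}.\label{b3}
\end{gather}
They were solved there with $\tau_{-1}^n=0$, which forces $u_0^n=0$.

To remove this restriction we use two measures for each $n\ge0$,
\begin{align*}
d\mu_n(z)&=z^{n+c-1}e^{az-z^2/2}\,dz &&(z>0),\\
d\rho_n(y)&=-\frac{\sqrt{2\pi}}{\Gamma(c)}\,
 y^{-n}(-y)^{1-c}e^{y^2/2-ay}\,\frac{dy}{2\pi i} &&({\rm Re}\,y=-1),
\end{align*}
where the line is oriented upward and the power is the principal one.
In terms of the Hermite-Weber (parabolic cylinder) function $D_\nu$
\cite[\S12.5]{DLMF},
\begin{equation}\label{AB}
\begin{split}
A_n&=\int d\mu_n=\Gamma(n+c)\,e^{a^2/4}D_{-n-c}(-a),\\
B_n&=\int d\rho_n=\frac{(-1)^{n+1}}{\Gamma(c)}\,e^{-a^2/4}D_{1-n-c}(-a).
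\end{split}
\end{equation}
With a free parameter $\sigma$ and the Vandermonde product $\Delta$, we define
\begin{equation}\label{tau}
\tau_N^n=\sum_{m\ge\max(0,-N)}\frac{\sigma^m}{(N+m)!\,m!}
 \int\frac{\Delta(z)^2\Delta(y)^2}{\prod_{i,j}(z_i-y_j)^2}
 \prod_{i=1}^{N+m}d\mu_n(z_i)\prod_{j=1}^{m}d\rho_n(y_j).
\end{equation}
For $\sigma=0$ and $N\ge0$ this is the Casorati determinant
$C_N^n=\det(A_{n+i+j})_{0\le i,j<N}$ of \cite{OKS},
whose entries satisfy $A_{n+2}=aA_{n+1}+(n+c)A_n$.
Our first result is the following.

\medskip\noindent
{\bf(I)} {\it The series (\ref{tau}) is an entire function of $(a,\sigma)$.
For every integer $N$ it satisfies (\ref{b1})--(\ref{b3}) when $n\ge1$,
and (\ref{uv}) satisfies (\ref{ext}) when $n\ge0$.}

\medskip
We begin with convergence. Let $N\ge0$ and $f_y(z)=1/(z-y)$.
By the Cauchy-Vandermonde formula, the fraction in the integrand is the
square of the determinant formed from the functions
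\begin{equation}\label{funs}
1,\ z,\ \dots,\ z^{N-1},\ f_{y_1}(z),\ \dots,\ f_{y_m}(z)
\end{equation}
at $z_1,\dots,z_{N+m}$.
The $z$ integral divided by $(N+m)!$ is therefore the Gram determinant of
(\ref{funs}) for the bilinear form $\int fg\,d\mu_n$.
Its entries are bounded because $|z-y|\ge1$.
By Hadamard's inequality the $m$-th term is
$O(C^m|\sigma|^m m^{m/2}/m!)$, locally uniformly in $a$.
For $N<0$ we exchange the roles of $z$ and $y$.
No $\tau_N^n$ vanishes identically.
Indeed $C_N^n>0$, and for $N<0$ the lowest coefficient in $\sigma$ is,
up to sign, the Wronskian of $B_n,\partial_aB_n,\dots$,
which are linearly independent.

Next we multiply $d\mu_n$ by $e^{tz^2}$ and $d\rho_n$ by $e^{-ty^2}$,
and take all $t$-derivatives at $t=0$. For fixed $n$ we write
\[
T_{2N}=\tau_N^n,\qquad T_{2N+1}=\tau_N^{n+1},\qquad
x_k=\frac{T_{k+2}T_{k-1}}{T_{k+1}T_k},
\]
so that $x_{2N}=u_N^n$ and $x_{2N+1}=v_N^n$.
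We claim that (\ref{b1}) holds, together with
\begin{equation}\label{flows}
\mathcal D_a\,T_{k+1}\cdot T_k=T_{k+2}T_{k-1},\qquad
\mathcal D_t\,T_{k+1}\cdot T_k=\mathcal D_a\,T_{k+2}\cdot T_{k-1},
\end{equation}
where $\mathcal D_a\,f\cdot g=f_ag-fg_a$ is Hirota's derivative.

These three identities are classical for Hankel determinants
$\det(m_{n+i+j})$ with $\partial_am_j=m_{j+1}$ and $\partial_tm_j=m_{j+2}$,
taken to be $1$ for size zero and $0$ for negative size.
Equation (\ref{b1}) is Jacobi's formula.
To recall (\ref{flows}), let the $m_j$ be the moments of a positive measure
on $z>0$.
Then $h_k=T_{k+2}/T_k$ and $x_k$ are the squared norms and the recurrence
coefficients of the monic orthogonal polynomials in the variable $\pm\sqrt z$.
The diagonal elements of the second and fourth powers of the Jacobi matrix give
\[
\partial_a\log h_k=x_{k+1}+x_k,\quad
\partial_t\log h_k=X_{k+1}+X_k,\quad
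X_k=x_k(x_{k+1}+x_k+x_{k-1}).
\]
Induction from $T_0=T_1=1$ and $x_0=0$ yields
\begin{equation}\label{logs}
\partial_a\log(T_{k+1}/T_k)=x_k,\qquad
\partial_t\log(T_{k+1}/T_k)=X_k,
\end{equation}
which is equivalent to (\ref{flows}).
Being polynomial, (\ref{flows}) holds for arbitrary complex $m_j$.

To transfer the identities to (\ref{tau}), we first replace $\sigma\rho_n$
by $\sum_{j=1}^Lr_j\delta_{y_j}$,
where the $y_j$ are distinct points of the line
and $r_j$ is a nonzero constant times $y_j^{-n}e^{-ay_j-ty_j^2}$.
With $P(z)=\prod_j(z-y_j)$ we form the measure
\[
\omega_n=\frac{\mu_n}{P^2}+\sum_{j=1}^L\frac{\delta_{y_j}}{r_jP'(y_j)^2}.
\]
It depends on $n,a,t$ only through the factor $z^ne^{az+tz^2}$.
Its Hankel determinant of size $N+L$ is the integral of $\Delta^2/(N+L)!$
over $N+L$ variables.
We sort this integral according to the set $S$ of atoms that are
\emph{not} occupied, and use
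\[
\Delta(y_{S^c})^2=\Delta(y)^2\Delta(y_S)^2\Big/\prod_{j\in S}P'(y_j)^2 .
\]
The result is that the Hankel determinant equals $g_n\tau_N^n$, where
\[
g_n=\Delta(y)^2\prod_j\frac1{r_jP'(y_j)^2}
   ={\rm const}\cdot\prod_jy_j^ne^{ay_j+ty_j^2}.
\]
This factor cancels from (\ref{b1}) and (\ref{flows}),
so they hold whenever $\rho_0$ is atomic.
For general $\rho_0$, the coefficient of $\sigma^m$ in the difference of the
two sides is $\int F(y_1,\dots,y_m)\prod d\rho_0(y_j)$,
with a continuous symmetric $F$ that does not depend on $\rho_0$.
Taking $m$ atoms and extracting the coefficient of the product of their
masses gives $F=0$. This proves the claim.

The particular form of the measures enters through scaling.
We apply $\sum\partial_{z_i}z_i+\sum\partial_{y_j}y_j$ to the $m$-th integrand
of (\ref{tau}); there are no boundary terms.
The algebraic part of the integrand, with the differentials, has degree
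$N(N+n+c-1)$ for every $m$. Hence
\[
(\partial_t-a\partial_a)\tau_N^n=N(N+n+c-1)\tau_N^n .
\]
By (\ref{logs}), $X_k-ax_k$ equals $N$ for $k=2N$ and $N+n+c$ for $k=2N+1$.
These are the equations (\ref{ext}).

It remains to derive (\ref{b2}) and (\ref{b3}). We put
\[
R=\frac{\tau_{N+1}^n\tau_{N-1}^n}{(\tau_N^n)^2}
 =u_N^nv_{N-1}^n=u_N^{n-1}v_N^{n-1},\qquad
\Theta=\frac{\tau_N^{n+1}\tau_N^{n-1}}{(\tau_N^n)^2}.
\]
By (\ref{logs}), both $u_N^n+v_N^n$ and $u_{N+1}^{n-1}+v_N^{n-1}$ equal
$\partial_a\log(\tau_{N+1}^n/\tau_N^n)$.
So (\ref{ext}) at the levels $n$ and $n-1$ gives
\[
u_N^n+v_N^n-a=\frac{N-R}{u_N^n}=\frac{N+n+c-1-R}{v_N^{n-1}}.
\]
Since $u_N^n/v_N^{n-1}=1-1/\Theta$ by (\ref{b1}), we obtain
$N+n+c-1-R=(n+c-1)\Theta$, which is (\ref{b2}).
It follows that
\[
u_N^n+v_N^n=a+(n+c-1)
 \frac{\tau_{N+1}^{n-1}\tau_N^{n+1}}{\tau_{N+1}^n\tau_N^n}.
\]
By (\ref{b1}) for $N$ and $N+1$, the left side of (\ref{b3}) is
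$(u_N^n+v_N^n)\tau_{N+1}^n\tau_N^n$. This completes the proof of (I).

\bigskip
The series can be summed as a Fredholm determinant in two ways.
First, let $G_n$ be the operator on $L^2(\mu_n)$ with kernel
$\int f_y(z)f_y(z')\,d\rho_n(y)$.
It is of trace class, and for real $a$ it is real and symmetric.
Let $H_N$ be the orthogonal complement of the polynomials of degree less
than $N$.
The Gram determinant of (\ref{funs}) is $C_N^n$ times that of the
projections of the $f_{y_j}$ on $H_N$. Hence
\begin{equation}\label{fred}
\tau_N^n=C_N^n\,\det(1+\sigma G_n)_{H_N}\qquad(N\ge0),
\end{equation}
where the subscript denotes compression to $H_N$.
Polynomials are dense in $L^2(\mu_n)$, so the compressions of $G_n$ tend to
zero in trace norm. Thus, for real $a$ and $\sigma$,
\begin{equation}\label{largeN}
\tau_N^n>0\quad\hbox{for all large }N.
\end{equation}
Moreover, $\tau_N^n>0$ for \emph{all} $N\ge0$ if and only if
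$1+\sigma G_n$ is positive definite.
The ``if'' part is clear from (\ref{fred}).
For the converse, the compression is positive definite for large $N$,
and it remains so from $H_{N+1}$ to $H_N$
because the Schur complement is a ratio of positive determinants.

Secondly, let $N=0$.
Writing $1/(z-y)=\int_{-a}^\infty e^{-(\xi+a)(z-y)}d\xi$
in one of the two Cauchy determinants,
we see that (\ref{tau}) is the Fredholm series of $\det(1+\sigma K)$
on $L^2(-a,\infty)$, where
\[
K(\xi,\eta)=\iint\frac{e^{(\xi+a)y-(\eta+a)z}}{z-y}\,d\mu_n(z)\,d\rho_n(y).
\]
Integration by parts with $\partial_y+\partial_z$ replaces a factor $\xi-\eta$
by $(z-y)(1+(n+c-1)/yz)$.
This is valid for $n+c>1$, and the outcome extends to $n+c>0$ by analyticity.
By (\ref{AB}) we get
\[
K=(-1)^{n+1}\frac{\Gamma(n+c)}{\Gamma(c)}\,e^{(\eta^2-\xi^2)/4}\,W_{1-n-c},
\]
\[
W_\nu(\xi,\eta)
=\frac{D_\nu(\xi)D_{\nu-1}(\eta)-D_{\nu-1}(\xi)D_\nu(\eta)}{\xi-\eta}.
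\]
The exponential factor drops out of the determinant.
From now on we take $n=0$ in $T_k$ and $x_k$.
With determinants on $L^2(-a,\infty)$, we have
\begin{equation}\label{x0}
T_0=\det(1-\sigma W_{1-c}),\quad T_1=\det(1+c\sigma W_{-c}),\quad
x_0=\partial_a\log\frac{T_1}{T_0}.
\end{equation}
The kernel $W_\nu$ was related to the Painlev\'e IV equation by
Tracy and Widom for integer $\nu$ \cite{TW},
and by Xia, Xu and Zhao in general \cite{XXZ}.

We need three of its properties.
The recurrence $D_{\nu+1}=\xi D_\nu-\nu D_{\nu-1}$ gives
\begin{equation}\label{rank}
W_{\nu+1}=\nu W_\nu+D_\nu\otimes D_\nu .
\end{equation}
The asymptotics of $D_\nu$ give $W_\nu=O(e^{-(\xi^2+\eta^2)/5})$
on each half-line.
They also give $W_\nu(\xi,\xi)\sim D_{\nu-1}(\xi)^2$ as $\xi\to+\infty$.
So the largest eigenvalue $\Lambda_\nu(a)$ of $W_\nu$ on $L^2(-a,\infty)$
is positive, nondecreasing in $a$, and tends to $0$ as $a\to-\infty$.
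From the Fredholm series in (\ref{x0}) and from (\ref{rank}) we find
\begin{equation}\label{decay}
x_0=\sigma D_{-c}(-a)^2+O(e^{-4a^2/5})\qquad(a\to-\infty),
\end{equation}
locally uniformly in complex $\sigma$.

By (\ref{rank}), $1+c\sigma W_{-c}$ and $1-\sigma W_{1-c}$ differ by
$\sigma D_{-c}\otimes D_{-c}$.
Both are therefore positive definite exactly when $\sigma$ lies in
\[
I(a)=\Bigl(-\frac1{c\Lambda_{-c}(a)},\ \frac1{\Lambda_{1-c}(a)}\Bigr).
\]
This says that $T_0T_1$ has no zero on the segment from $0$ to $\sigma$,
that is, that $1+\sigma G_0$ and $1+\sigma G_1$ are positive definite.
We conclude that
\begin{equation}\label{crit}
\sigma\in I(a)\iff T_k>0\ \hbox{ for all }k\ge0 .
\end{equation}

\bigskip
We can now state the main result.

\medskip\noindent
{\bf(II)} {\it For all real $a$ and all $c>0$,
the formula $x_k=T_{k+2}T_{k-1}/(T_{k+1}T_k)$ is a bijection
from the interval $\sigma\in I(a)$ onto the set of all positive solutions
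of (\ref{dP}).
The boundary value (\ref{x0}) has the sign of $\sigma$,
and it tends to $-\infty$ and $+\infty$ at the two ends of $I(a)$.
In particular $1\le M(a,s)<\infty$.}

\medskip
By (I) and (\ref{crit}), every $\sigma\in I(a)$ gives a positive solution.
For the converse we let $a$ vary, and denote $\partial_a$ by a prime.
From (\ref{logs}) we have $x_k'=x_k(x_{k+1}-x_{k-1})$.
With (\ref{ext}) this becomes the well-known form of Painlev\'e IV
\cite{FIK,AS},
\begin{equation}\label{sys}
x_k'=x_k(2x_{k+1}+x_k-a)-\gamma_k,\qquad
x_{k+1}'=\gamma_{k+1}-x_{k+1}(x_{k+1}+2x_k-a),
\end{equation}
for $k\ge0$.
Conversely, if (\ref{sys}) holds for $k=0$ and $x_2,x_3,\dots$ are defined by
(\ref{dP}), then differentiation of (\ref{dP}) gives (\ref{sys})
for all $k$, since $\gamma_{k+2}=\gamma_k+1$.

We also use a priori bounds.
If $x_1,\dots,x_{k+1}$ are positive, (\ref{dP}) gives
$x_k\le\sqrt{\gamma_k}+|a|+|x_0|$.
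Substituting this in $x_k=\gamma_k/(x_{k+1}+x_k+x_{k-1}-a)$, we get
\begin{equation}\label{apriori}
C^{-1}\sqrt k\le x_k\le C\sqrt k
\qquad\hbox{if }x_1,\dots,x_{k+2}>0,
\end{equation}
where $C$ depends only on $c$ and on a bound for $|a|+|x_0|$.

Take any positive solution at $a=a_0$, and continue $(x_0,x_1)$ to smaller $a$
by (\ref{sys}).
We first show that it stays positive on any interval $[b,a_0]$ on which
$(x_0,x_1)$ exists.
Let $(b_k,a_0]$ be the largest such subinterval of $(b,a_0]$ on which
$x_1,\dots,x_k$ are finite and positive.
On $(b_{k+3},a_0]$ the pair $(x_k,x_{k+1})$ obeys (\ref{apriori}).
The right sides of (\ref{sys}) are $O(k)$ while the pair is of order
$\sqrt k$.
So the pair remains finite and positive over a further length
$\varepsilon/\sqrt k$, with $\varepsilon>0$ independent of $k$.
Over this length $x_1,\dots,x_{k-1}$ cannot leave $(0,\infty)$,
again by (\ref{apriori}). Therefore
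\[
b_k\le\max\bigl(b,\ b_{k+3}-\varepsilon/\sqrt k\bigr).
\]
If some $b_k>b$, then $b_{k+3j}\to\infty$ as $j\to\infty$,
because $\sum k^{-1/2}$ diverges.
This is impossible, so $b_k=b$ for all $k$.

Write $q=x_0$ and $p=x_1$.
By (\ref{sys}), $q$ is either identically zero or never zero.
In the second case
\[
(\log|q|)'=2p+q-a=p+c/p-x_2\ge2\sqrt c-x_2 .
\]
Here $x_2\le1+|a|$, and $x_2\le1/|a|$ when $a<0$.
Hence $q$ stays bounded as $a$ decreases over a finite interval,
and so does $p$ by (\ref{apriori}).
The solution thus exists on $(-\infty,a_0]$.
As $a\to-\infty$, $q$ tends to zero exponentially
and $p\le c/(|a|-|q|)\to0$.

Let $(\tilde q,\tilde p)$ be a second solution of this kind, and put
$\delta q=q-\tilde q$, $\delta p=p-\tilde p$. Then
\begin{equation}\label{diff}
\delta q'=(2p+q+\tilde q-a)\delta q+2\tilde q\,\delta p,\qquad
\delta p'=(a-p-\tilde p-2\tilde q)\delta p-2p\,\delta q .
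\end{equation}
Since $\delta p$ is bounded as $a\to-\infty$, the second equation gives
\begin{equation}\label{int}
\delta p(a)=-2\int_{-\infty}^aE(a,a')\,p(a')\,\delta q(a')\,da',
\end{equation}
where $E>0$, and $E\le e^{a'-a}$ for sufficiently negative $a$.

We first choose the solution with $\sigma=0$, which is
$\tilde q=0$, $\tilde p=A_1/A_0$.
If $q\equiv0$, then (\ref{int}) shows that the two solutions coincide.
Otherwise, (\ref{AB}) gives
$(\log|q/D_{-c}(-a)^2|)'=2\delta p+q$, which is integrable at $-\infty$.
So $q/D_{-c}(-a)^2$ has a limit $\sigma\ne0$.
We now choose for $(\tilde q,\tilde p)$ the solution (\ref{tau}) with this
$\sigma$, which lies in $I(a)$ for sufficiently negative $a$.
By (\ref{decay}), $\ell=\log(q/\tilde q)$ tends to $0$,
and $\ell'=2\delta p+\delta q$.
For sufficiently negative $a$, (\ref{int}) yields
\[
\sup_{(-\infty,a]}|\ell|\le5\int_{-\infty}^a|\delta q|
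\le10\sup_{(-\infty,a]}|\ell|\int_{-\infty}^a|\tilde q| .
\]
The last integral tends to zero, so $\ell=0$ near $-\infty$.
By analyticity the given solution is the one obtained from (\ref{tau})
on all of $(-\infty,a_0]$.

On this half-line each $x_k=(\log(T_{k+1}/T_k))'$, $k\ge0$, is regular.
So $T_{k+1}/T_k$ remains finite and positive up to $a_0$.
By (\ref{largeN}) all $T_k$ are positive at $a_0$,
and $\sigma\in I(a_0)$ by (\ref{crit}).
The value of $\sigma$ is unique by (\ref{decay}),
which also shows that $x_0$ has the sign of $\sigma$.

Finally, suppose that $x_0$ stays bounded along a sequence of $\sigma$
tending to an end of $I(a)$.
Then (\ref{apriori}) holds uniformly along the sequence.
At the end point, (\ref{largeN}) and downward induction with
$T_{k-1}=x_kT_{k+1}T_k/T_{k+2}$ give $T_k>0$ for all $k\ge0$.
This contradicts (\ref{crit}).
Thus $\sigma\mapsto x_0$ is a proper real analytic map of $I(a)$ onto
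$\mathbb R$, its fibres are finite, and (II) is proved.

\bigskip
Uniqueness is now a question about the function $\sigma\mapsto x_0$.

\medskip\noindent
{\bf(III)} {\it If $c\ge1$, then $M(a,s)=1$ for all $a$ and $s$.
If $0<c<1$, then $M(a,s)=1$ unless $0<s<a$.}

\medskip
Suppose that $\sigma>\tilde\sigma$ in $I(a_0)$ give the same boundary value
$s$ at $a_0$. Then $s\ne0$.
By (\ref{decay}), $\delta q>0$ near $-\infty$.
Let $a_1\le a_0$ be the first zero of $\delta q$, so that $\delta q'(a_1)\le0$.
By (\ref{diff}), $\delta q'=2q\,\delta p$ at $a_1$.
If $s<0$, then $q<0$, and $\delta p(a_1)<0$ by (\ref{int}).
This gives $\delta q'(a_1)>0$, a contradiction.

If $s>0$ we use $r=a-p-q$, which satisfies
\[
r'=1-c+r(q-p),\qquad
\delta r'=(r+\tilde r+2\tilde q-a)\,\delta r+2r\,\delta q .
\]
Near $-\infty$ we have $r<0$.
If $c\ge1$, the first equation shows that $r$ never reaches zero.
If $c<1$ and $s\ge a_0$, then $r(a_0)<0$, and $r$ can cross zero only upward.
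In both cases $r<0$ on $(-\infty,a_0]$.
Integrating the second equation from $-\infty$ as in (\ref{int}),
we get $\delta r(a_1)<0$.
Hence $\delta q'(a_1)=-2q\,\delta r>0$, which is again a contradiction.
This proves (III).

\bigskip
To treat the remaining region we need to know that $I(a)$ does not shrink to a
point when $c<1$.
This is a statement on the poles of Painlev\'e IV.
Eliminating $x_1$ from (\ref{sys}), we find that
$w(\zeta)=\sqrt2\,x_0|_{a=-\sqrt2\zeta}$ satisfies
\begin{equation}\label{P4}
w_{\zeta\zeta}=\frac{w_\zeta^2}{2w}+\frac32w^3+4\zeta w^2
 +2(\zeta^2-2\alpha)w,\qquad\alpha=\frac12-c .
\end{equation}
The determinants (\ref{x0}) are entire in $c$,
so (\ref{P4}) holds for all real $c$, and so does (\ref{decay}).
For each real $\kappa$, equation (\ref{P4}) has exactly one solution with
$w\sim\kappa D_{\alpha-1/2}(\sqrt2\zeta)^2$ as $\zeta\to+\infty$ \cite{BCHM}.
It is called the Clarkson-McLeod solution.
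By (\ref{decay}) it is given by (\ref{x0}) with $\kappa=\sqrt2\sigma$.
We put
\[
\kappa^*=\frac1{\sqrt\pi\,\Gamma(\alpha+1/2)},\qquad
\sigma^*=\frac{\kappa^*}{\sqrt2}=\frac1{\sqrt{2\pi}\,\Gamma(1-c)} .
\]
For $\alpha>-1/2$ and $0<\kappa\le\kappa^*$, the absence of real poles has
been expected on numerical grounds.
It is known when $\alpha+1/2$ is an integer,
and the general case is recorded as unproved in \cite[\S1.1]{XXZ}.

\medskip\noindent
{\bf(IV)} {\it For $\alpha>-1/2$ and $0<\kappa\le\kappa^*$,
the Clarkson-McLeod solution has no real pole.
For $0<c<1$ we have $[0,\sigma^*]\subset I(a)$ for every real $a$.}

\medskip
For $\nu>-1$ we put
\[
\Pi_\nu=\frac{W_\nu}{\sqrt{2\pi}\,\Gamma(\nu)},\qquad
\psi_\nu=\frac{D_\nu}{(\sqrt{2\pi}\,\Gamma(\nu+1))^{1/2}} .
\]
With $\theta=\sigma/\sigma^*$, (\ref{x0}) reads
$T_0=\det(1-\theta\Pi_{1-c})$ and $T_1=\det(1-\theta\Pi_{-c})$.
So it is enough to show that all eigenvalues of $\Pi_\nu$ on $L^2(-a,\infty)$
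are less than $1$ when $\nu>-1$.

By (\ref{rank}),
$\Pi_{\nu+1}=\Pi_\nu+\psi_\nu\otimes\psi_\nu\ge\Pi_\nu$,
which reduces the problem to large $\nu$.
The relation $\nu D_{\nu-1}=D_\nu'+\xi D_\nu/2$,
where the prime now means $d/d\xi$, gives
\begin{equation}\label{wr}
\Pi_\nu(\xi,\eta)
=\frac{\psi_\nu(\xi)\psi_\nu'(\eta)-\psi_\nu'(\xi)\psi_\nu(\eta)}{\xi-\eta}
 -\frac12\psi_\nu(\xi)\psi_\nu(\eta).
\end{equation}
Let $\lambda=(\nu+1/2)^{1/2}$, and write
$\psi_\nu=\varrho\cos\phi$, $\psi_\nu'=-\lambda\varrho\sin\phi$.
Weber's equation $\psi_\nu''+(\lambda^2-\xi^2/4)\psi_\nu=0$ becomes
\[
\phi'=\lambda-\frac{\xi^2}{4\lambda}\cos^2\phi,\qquad
(\log\varrho)'=-\frac{\xi^2}{4\lambda}\sin\phi\cos\phi .
\]
The values of $D_\nu$ and $D_\nu'$ at the origin \cite[\S12.2]{DLMF},
with the reflection and duplication formulas, give
\[
\psi_\nu(0)^2=\frac{\Gamma(\frac{1+\nu}2)}{\sqrt2\,\pi\,\Gamma(1+\frac\nu2)}
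 \cos^2\frac{\pi\nu}2,\qquad
\psi_\nu'(0)^2=\frac{\sqrt2\,\Gamma(1+\frac\nu2)}{\pi\,\Gamma(\frac{1+\nu}2)}
 \sin^2\frac{\pi\nu}2 .
\]
Hence $\pi\lambda\varrho^2\to1$ as $\nu\to\infty$, uniformly on compact sets.
On such sets the first term of (\ref{wr}) equals
\[
\lambda\varrho(\xi)\varrho(\eta)
 \frac{\sin(\phi(\xi)-\phi(\eta))}{\xi-\eta}
=\pi\lambda\varrho(\xi)\varrho(\eta)
 \Bigl(\frac{\sin\lambda(\xi-\eta)}{\pi(\xi-\eta)}+O(\lambda^{-1})\Bigr).
\]
The sine kernel is an orthogonal projection,
and the second term of (\ref{wr}) is a nonpositive operator.
So, for $f$ with compact support and fixed $\nu>-1$,
\[
\langle f,\Pi_\nu f\rangle
\le\limsup_{m\to\infty}\langle f,\Pi_{\nu+m}f\rangle\le\|f\|^2 .
\]
By density, $\Pi_\nu\le1$ on $L^2(-a,\infty)$ for every $a$.
Suppose that $\Pi_\nu f=f$ on this space.
Extended by zero, $f$ maximizes the quadratic form on $L^2(-a-1,\infty)$,
so it is an eigenfunction there too.
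It is then analytic and vanishes on an interval, whence $f=0$.
This proves (IV).

\bigskip
We can now answer the question of \cite{ANSV}.
The answer applies in particular to the dPI equation itself, $c=1/2$.

\medskip\noindent
{\bf(V)} {\it Let $0<c<1$. Then
\[
\liminf_{a\to+\infty}\ a^{-2}\max_sM(a,s)\ge\frac1{\sqrt3\,\pi},
\]
and for every integer $Q\ge1$ there are $a$ and $s$ with $M(a,s)=Q$.}

\medskip
We use the connection formulas for the Clarkson-McLeod solutions,
due to Its and Kapaev \cite{IK} for $0<\kappa<\kappa^*$
and to Xia, Xu and Zhao for $\kappa=\kappa^*$;
both are stated in \cite[Theorem 1.1]{XXZ}.
In our variables they say that, as $a\to+\infty$,
\[
q(a,\sigma^*)=a+O(1/a),
\]
\[
q(a,\theta\sigma^*)=\frac a3
 +\beta\sin\Bigl(\frac{a^2}{2\sqrt3}-\frac{\sqrt3}2\beta^2\log a+\chi\Bigr)
 +O(1/a)\qquad(0<\theta<1).
\]
Here $\chi$ does not depend on $a$, and $\beta\ge0$ is given by
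\[
\beta^2=-\frac2{\sqrt3\,\pi}\log\bigl(4\theta(1-\theta)\sin^2\pi c\bigr).
\]

Fix a large $a_0$ and put $s_0=q(a_0,\sigma^*/2)$.
For $\sigma\in[0,\sigma^*]$ with $\sigma\ne\sigma^*/2$,
let $Z(\sigma)$ be the number of zeros of
$q(a,\sigma)-q(a,\sigma^*/2)$ in $a\le a_0$.
By (IV) this function has no poles.
Its zeros lie in $a>0$ by (III), and they are simple by (\ref{diff}),
because distinct solutions cannot have $\delta q=\delta p=0$.
Hence, on either side of $\sigma^*/2$, $Z$ changes only where
$q(a_0,\sigma)=s_0$, and there by at most one.
Clearly $Z(0)=0$, and $Z(\sigma^*)$ is bounded independently of $a_0$.
For $\theta=1/4$ and $\theta=3/4$ the amplitude $\beta$ is larger than for
$\theta=1/2$.
The difference then changes sign between successive extrema of the larger
sine, so that
\[
Z(\sigma^*/4),\ Z(3\sigma^*/4)\ \ge\ (1+o(1))\frac{a_0^2}{2\sqrt3\,\pi}.
\]
Each of the intervals $[0,\sigma^*/4]$ and $[3\sigma^*/4,\sigma^*]$
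therefore contains at least $(1+o(1))a_0^2/(2\sqrt3\,\pi)$
solutions of $q(a_0,\sigma)=s_0$.
By (II), this proves the first assertion.

For the second, we show that for almost every $a$ the critical points of
$\sigma\mapsto q(a,\sigma)$ are nondegenerate and have distinct critical values.
At a critical point we have $\sigma\ne0$, hence $q\ne0$,
since $q_\sigma(a,0)=A_0B_1=D_{-c}(-a)^2>0$.
We also have $p_\sigma\ne0$ there.
Otherwise the linearization of (\ref{sys}) would give $q_\sigma=0$
for all smaller $a$, contrary to (\ref{decay}).
Thus $\partial_aq_\sigma=2qp_\sigma\ne0$,
and the critical set is locally a graph $a=a(\sigma)$.
The degenerate critical points are the critical points of $a(\sigma)$.
By Sard's theorem they occur only for a null set of $a$.
Next, suppose that two branches of nondegenerate critical points have the same
critical value at some $a$.
By (\ref{sys}), the $a$-derivative of the difference of the two values is
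$2q\,\delta p\ne0$ there.
Such coincidences are isolated, so they occur for countably many $a$.

We choose $a$ outside these exceptional sets, and so large that
$\max_sM(a,s)\ge Q$.
There are finitely many critical values in $0\le s\le a$,
and $M(a,s)$ is constant between them.
As $s$ passes through one of them, $M$ takes three consecutive integer values,
in increasing or decreasing order.
Since $M(a,0)=1$, it takes every value from $1$ to its maximum,
including $Q$. This proves (V).

\bigskip
We have seen that the Casorati determinant of the matrix model is the constant
term of an entire function of $\sigma$,
and that this function describes every positive solution.
The other terms also have a meaning as matrix models.
The $m$-th term of (\ref{tau}) is the eigenvalue integral of a supermatrix
model with $N+m$ eigenvalues and $m$ anti-eigenvalues.
Supermatrix integrals are known to be related to the Toda lattice \cite{K},
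and sums over anti-eigenvalues have been used to build transseries for matrix
models \cite{MSS,KRSST}.
We took the shape of (\ref{tau}) from these ideas.
In the present case the two contours are disjoint,
and the sum converges for every finite $N$.

Two questions remain open.
We have deformed only the solution $A_n$ of the linear recurrence that gives
positivity.
The other solutions allowed in \cite{OKS} need a contour for $\mu_n$
that meets the contour of $\rho_n$,
and we do not obtain the general two-parameter solution of (\ref{dP}).
Also, we do not know whether the lower bound in (V) is the true rate of growth.

\end{document}
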